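# Existence and asymptotic stability of lump pulses in linearly coupled dissipative Kadomtsev–Petviashvili equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Malomed and Kawahara predicted stable two-dimensional (2D) pulses in a KP-I equation with gain and loss, coupled to an advection–diffusion equation. Their evidence consisted of necessary conditions and simulations. We prove the prediction for weak gain and loss. In an explicit window of the gain parameter, two localized traveling pulses exist. The larger one is nonlinearly asymptotically stable on the whole plane, in the energy norm, with no symmetry or extra decay imposed on the perturbations. The smaller one is nonlinearly unstable. The window is sharp, and it can be opened exactly when the group-velocity mismatch is below $c_{\rm cr}\approx-0.19$. We also show that the zero solution of the isotropic variant of the model is always unstable.

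## 1. Introduction

A solitary pulse in a medium with gain can be stable only if its background is stable. The Kuramoto–Sivashinsky–KdV equation has pulses [1], but its zero solution is unstable, and the persistence proved for them is transient [2]. Malomed, Feng and Kawahara stabilized the background by adding a diffusing field [3].

In Ref. [4], these authors extended the model to two dimensions on the basis of the KP-I equation. A formal momentum balance selected two lumps, and simulations indicated that the larger one is stable. They pointed out that their stability conditions were only necessary, and left sufficiency open.

Since then, Liu and Wei have proved nondegeneracy and orbital stability of the lump of the conservative KP-I equation [5]. The decay of lumps under pure loss was described by adiabatic theory in Ref. [6], where straight-line motion was found to be unstable. Global solvability is known for a related 2D system [7]. Recent rigorous work on dissipative weakly 2D models treats decaying solutions and fronts [8]. We know of no proof that the pulses of Ref. [4] exist or are stable.

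Our objective is to prove both statements. There are three obstacles.

- The continuous spectrum touches the imaginary axis, and the pulses have algebraic tails.
- The transverse velocity is a slow mode which the momentum balance does not detect.
- A localized oscillation of the conservative lump could be amplified by the gain, and no integrable structure is available to exclude it.

Section 2 states the result. Section 3 treats the zero solution, and section 4 constructs the pulses. Stability and instability are proved in section 5, and section 6 concludes. Localized oscillations are excluded in the Appendix.

## 2. The model and the result

We consider the physical model of Ref. [4], with a common factor $\varepsilon$ in front of the gain and loss:
$$
\begin{aligned}
&\big(u_t+uu_x+u_{xxx}-v_x+\varepsilon(\alpha u_{xx}+\gamma u_{xxxx}-\gamma u_{yy})\big)_x=u_{yy},\\
&v_t+cv_x-u_x=\varepsilon\Gamma v_{xx}.
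\end{aligned}\tag{1}
$$
Here $\alpha,\gamma,\Gamma>0$ and $c\in\mathbb R$ are fixed.

Let $(k,q)$ be the wave numbers dual to $z=(x,y)$. Let $M=-\partial_x^2+\partial_x^{-2}\partial_y^2$, with symbol $m=k^2+q^2/k^2$. Put $W=(u,v)$ and $e_1=(1,0)$. In a frame moving with velocity $s$, Eq. (1) reads
$$
W_t=\partial_x\big(A_sW-\tfrac12u^2e_1+\varepsilon BW_x\big),\qquad
A_s=\begin{pmatrix}M+s&1\\1&d\end{pmatrix},\qquad
B=\begin{pmatrix}\gamma M-\alpha&0\\0&\Gamma\end{pmatrix},\tag{2}
$$
where $d=s-c$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. The energy space $X$ has the norm
$$
\|W\|_X^2=\int\big((1+m)|\hat u|^2+|\hat v|^2\big)\,dk\,dq .
$$

The function $\kappa(d)=d+c-1/d$ vanishes at one point $d_0>0$ and at $-1/d_0$. For $\varepsilon=0$ and $\kappa>0$, Eq. (2) has the stationary lump [4]
$$
\Lambda_s=(Q,-Q/d),\qquad Q=12\,\partial_x^2\log(\kappa x^2+\kappa^2y^2+3),\qquad (M+\kappa)Q=\tfrac12Q^2,
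$$
whose amplitude is $8\kappa$. Define
$$
f(d)=\frac{\Gamma}{d^2}+\frac{11}{5}\gamma\kappa(d),\qquad
\alpha_-=\inf_{d>d_0}f(d),\qquad
\alpha_+=\min_{\kappa(h)\le0}\Big(\frac{\Gamma}{h^2}-\gamma\kappa(h)\Big).
$$

**Theorem.**

**(a)** For all small $\varepsilon>0$, the zero solution is linearly stable if $\alpha<\alpha_+$ and linearly unstable if $\alpha>\alpha_+$. If $\alpha<\min(\alpha_-,\alpha_+)$, no family of traveling waves converges in $H^2$ to a lump as $\varepsilon\to0$.

**(b)** Let $\alpha_-<\alpha<\alpha_+$. Then $f(d)=\alpha$ has exactly two roots $d_1<d_2$ with $\kappa>0$. There are $\varepsilon_0,\theta,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eq. (1) has smooth pulses $U_j(x-s_jt,y)$, $j=1,2$, with
$$
|s_j-c-d_j|+\|U_j-\Lambda_{c+d_j}\|_X\le C\varepsilon .
$$

**(c)** The larger pulse is asymptotically stable. If $\|W(0)-U_2\|_X\le\theta\sqrt\varepsilon$, the solution of Eq. (1) is global. There is a $C^1$ path $z_0(t)$ such that $R(t)=W(t,\cdot+z_0(t))-U_2$ satisfies
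$$
\sup_{t\ge0}\|R(t)\|_X\le C\|W(0)-U_2\|_X,\qquad
\|R(t)\|_X\to0,\qquad \dot z_0(t)\to(s_2,0)\quad(t\to\infty).
$$

**(d)** The smaller pulse is unstable. There are data arbitrarily close to $U_1$ in $X$ whose solutions reach $X$-distance $\theta\varepsilon$ from the set of translates of $U_1$.

**(e)** The window $(\alpha_-,\alpha_+)$ is nonempty for some ratio $\Gamma/\gamma$ if and only if $c<c_{\rm cr}$, where $-0.193<c_{\rm cr}<-0.190$.

For small $\varepsilon$, the basin in (c) contains the unperturbed lump $\Lambda_{c+d_2}$.

We use Theorems 1 and 2 of Liu and Wei [5], in the following rescaled form. *The operator $L=M+\kappa-Q$ has exactly one negative eigenvalue. Every smooth solution of $\partial_x^2L\phi=0$ that tends to zero at infinity is a linear combination of $Q_x$ and $Q_y$.*

Below, $\lesssim$ hides constants independent of $\varepsilon$ and time, and $c_0$ denotes a positive constant of the same kind.

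## 3. Stability of the zero background

Fix $s$ with $d>0$ and $\kappa>0$, and write $A=A_s$. The matrix $A(m)$ has eigenvalues $\lambda_+>\lambda_->0$, both nondecreasing in $m$. Moreover, $|A\hat W|$ is comparable to $(1+m)|\hat u|+|\hat v|$. Set
$$
\mathcal D(W)=\|\partial_xAW\|,\qquad \|F\|_w=\|(1+M)^{-1/2}F\|.
$$
The substitution $q=kl$ shows that $(1+m)^{-1}\in L^2(\mathbb R^2)$. Hence
$$
\|u\|_{L^4}\lesssim\|W\|_X,\qquad
\|\nabla u\|+\|u_{xx}\|+\|u_x\|_\infty+\|BW_x\|\lesssim\mathcal D(W).\tag{3}
$$

The eigenvectors of $A(m)$ are $(1,-1/h)$, where $\kappa(h)=-m$. On such a vector, the quadratic form of $B$ equals
$$
\Gamma/h^2-\gamma\kappa(h)-\alpha .\tag{4}
$$
If $\alpha>\alpha_+$, this is negative for some $m>0$. Take any $(k,q)$ with that value of $m$. By first-order perturbation of a simple eigenvalue, $ikA-\varepsilon k^2B$ then has an eigenvalue with positive real part for small $\varepsilon$.

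For the converse we use a compensating functional, as in Ref. [9].

**Lemma 1.** *Let $\alpha<\alpha_+$ and $4\Gamma d>\gamma$. There is a real $\sigma\in C_c^\infty([0,\infty))$ such that $K(W)=\langle\sigma(M)u_x,v\rangle$ satisfies*
$$
J_0(W):=-\langle\partial_xAW,BW_x\rangle+K'(W)\partial_xAW\le-c_0\mathcal D(W)^2 .
$$

*Proof.* The symbol of $-J_0$ is $k^2$ times the quadratic form
$$
AW\cdot BW+\sigma\,AW\cdot(v,-u).
$$
In orthonormal eigencoordinates $w_\pm$ of $A$, the second term is $\pm\sigma(\lambda_+-\lambda_-)w_+w_-$. For each $m$ we can therefore choose $\sigma$ to cancel the mixed term. The diagonal terms are positive by (4).

For large $m$ we may take $\sigma=0$. Indeed, in the variables $(mu,v)$ the form tends to $\gamma(mu)^2+\gamma(mu)v+\Gamma dv^2$, which is positive definite. The admissible values of $\sigma$ form an open interval for each $m$, so a partition of unity completes the proof. ∎

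Since $\sigma$ has compact support,
$$
|K(W)|\lesssim\|W\|_X^2,\qquad |K'(W)\partial_xF|\lesssim\mathcal D(W)\|F\|_w .\tag{5}
$$
Consider the linear equation
$$
W_t=\partial_x(AW+\varepsilon BW_x+G).\tag{6}
$$
For small $\varepsilon$, the derivative of $\frac12\langle AW,W\rangle+\varepsilon K(W)$ is at most $-c_0\varepsilon\mathcal D^2+C\mathcal D\|G\|$. Therefore
$$
\sup_t\|W\|_X^2+\varepsilon\int\mathcal D(W)^2dt\lesssim\|W(0)\|_X^2+\varepsilon^{-1}\int\|G\|^2dt .\tag{7}
$$
Large $s$ ensures $4\Gamma d>\gamma$, and the choice of frame does not affect stability. This proves the first statement of (a).

The calculation holds for each Fourier mode separately. For $G=0$, every mode with $k\ne0$ decays, so $\|W(t)\|_X\to0$ by dominated convergence. Applying (7) from a large initial time gives the same conclusion whenever $G\in L^2((0,\infty);L^2)$.

Estimates (3) and (7) also give local well-posedness of Eq. (2) by contraction, in the class $W\in C([0,T];X)$, $\mathcal D(W)\in L^2(0,T)$. The time $T$ depends only on $\varepsilon$ and $\|W(0)\|_X$.

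**The isotropic variant.** Reference [4] also studies the loss $\gamma\Delta^2u$, and reports a stable zero solution at some parameter values. In fact it is always unstable. Put $q=kl$ and let $k\to0$ with $l$ fixed. The loss is $O(k^4)$, so the growth rate on the branch $\lambda_+$ is
$$
\varepsilon k^2\,\frac{\alpha-\Gamma/h^2}{1+h^{-2}}+O(k^3),\qquad h=d-\lambda_+(l^2).
$$
Since $|h|\to\infty$ as $l\to\infty$, this is positive for large $l$ and small $k$, for every $\varepsilon>0$.

## 4. Perturbation theory for the pulses

### 4.1. The balance equation

The momentum obeys $\frac{d}{dt}\frac12\|W\|^2=-\varepsilon\langle BW_x,W_x\rangle$. Every traveling wave therefore satisfies $\langle BU_x,U_x\rangle=0$.

For $\kappa=1$, the transform $\hat Q$ is a constant multiple of $k^2K_1(\sqrt3\rho)/\rho$, where $\rho^2=k^2+q^2$ and $K_1$ is the modified Bessel function. The angular means of $\cos^6$, $\cos^8$ and $\cos^4\sin^2$ are $5/16$, $35/128$ and $1/16$. By formula 6.576.4 of Ref. [10],
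$$
\int_0^\infty t^5K_1^2\,dt=\frac85,\qquad \int_0^\infty t^7K_1^2\,dt=\frac{384}{35}.
$$
After rescaling, $\|Q_{xx}\|^2=2\kappa\|Q_x\|^2$ and $\|Q_y\|^2=\frac15\kappa\|Q_x\|^2$. Thus
$$
\langle B\partial_x\Lambda_s,\partial_x\Lambda_s\rangle=\|Q_x\|^2\,(f(d)-\alpha).\tag{8}
$$

### 4.2. The window

Taking $h=d_0$ and $h=-1/d_0$ gives $\alpha_+\le f(d_0)$ and $\alpha_+\le\Gamma d_0^2$. On the lump branch $-1/d_0<d<0$ we have $f>\Gamma d_0^2$, so this branch contains no root when $\alpha<\alpha_+$. Together with (8), this finishes the proof of (a).

For $d>0$, the function $d^3f'(d)=\frac{11}5\gamma(d^3+d)-2\Gamma$ is increasing. Hence, inside the window, there are exactly two roots, and
$$
d_0<d_1<d_2,\qquad f'(d_1)<0<f'(d_2).
$$

We now prove (e). Suppose first that $c\ge0$, so that $d_0\le1$. For $d\ge1/d_0$, we have $f(d)\ge\Gamma/d^2-\gamma\kappa(-d)\ge\alpha_+$. For $d_0<d<1/d_0$, we have $f(d)>\Gamma d_0^2\ge\alpha_+$. The window is empty.

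Now let $c<0$, so that $d_0>1$. Put $\tilde\Gamma=\Gamma/\gamma$ and
$$
\psi(\tilde\Gamma)=\min_{h>0}\big(\tilde\Gamma/h^2+h-1/h\big)=\tfrac12(3h-1/h),\qquad\text{where } h^3+h=2\tilde\Gamma .
$$
The inequality $\alpha_-<f(d_0)$ holds exactly when $\tilde\Gamma>\tilde\Gamma_0:=\frac{11}{10}(d_0^3+d_0)$. In that case
$$
\alpha_-/\gamma=\tfrac{11}5\big[\psi(5\tilde\Gamma/11)+c\big],\qquad
\alpha_+/\gamma=\min\big\{\tilde\Gamma/d_0^2,\ \psi(\tilde\Gamma)-c\big\}.
$$
Since $\psi'=h^{-2}$, the difference $\psi(\tilde\Gamma)-c-\alpha_-/\gamma$ decreases with $\tilde\Gamma$. The window can therefore be opened if and only if this difference is positive at $\tilde\Gamma_0$. With $c=1/d_0-d_0$, the condition is
$$
\psi(\tilde\Gamma_0)>\frac{d_0}{10}+\frac{21}{10d_0}.
$$
It holds for $d_0\ge2$, because $\psi(\tilde\Gamma_0)>\frac12(3d_0-1/d_0)$. On $[1,2]$ the left side increases and the right side decreases. The two sides are $2.0178$ and $2.0191$ at $d_0=1.1$, and $2.0199$ and $2.0175$ at $d_0=1.101$. This proves (e).

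Inside the window we thus have $c<0$, $d_j>1$ and $\Gamma>2\gamma$. In particular, Lemma 1 applies at both roots.

### 4.3. Construction of the pulses

From now on, $d$ is one of the two roots, $s=c+d$, and $\Lambda=\Lambda_s$.

Consider a wave with velocity $s'$ near $s$, and put $d'=s'-c$. The second equation gives $v=-(d'+\varepsilon\Gamma\partial_x)^{-1}u$. The first becomes $\ell u=\frac12u^2$, where $\ell$ is the Fourier multiplier
$$
\ell=m+s'-\frac1{d'+i\varepsilon\Gamma k}+i\varepsilon k(\gamma m-\alpha),\qquad \operatorname{Re}\ell\ge m+\kappa(d').
$$
The symbol $1/\ell$ is a $C^1$ function of $(\varepsilon,s')$ in the supremum norm. It gains one derivative, because $m\ge k^2$ and $m\ge2|q|$.

In the space of $H^5$ functions even in $y$, we solve
$$
u=\ell^{-1}\big(\tfrac12u^2+\beta Q_x\big),\qquad\langle u,Q_x\rangle=0
$$
for $(u,\beta)$. At $\varepsilon=0$, $s'=s$, $u=Q$, $\beta=0$, the linearization is Fredholm of index zero. It is injective: pairing $L\phi=\beta Q_x$ with $Q_x$ gives $\beta=0$, and the Liu–Wei theorem then gives $\phi=0$. The implicit function theorem yields a solution that is $C^1$ in $(\varepsilon,s')$.

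Pairing the equation with $u_x$ shows that, for $\varepsilon\ne0$, $\beta$ vanishes exactly when
$$
\int k^2\Big(\gamma m-\alpha+\frac{\Gamma}{d'^2+\varepsilon^2\Gamma^2k^2}\Big)|\hat u|^2\,dk\,dq=0 .
$$
At $\varepsilon=0$ the left side is proportional to (8), whose root is simple. We obtain a velocity $s'=s+\varsigma$ and a pulse $U=(u_\varepsilon,v_\varepsilon)$, even in $y$ and smooth by iteration.

The symbols $(1+m)/\ell$ at $(\varepsilon,s')$ and $(0,s)$ differ by $O(\varepsilon(1+|k|))$. Also, $u_\varepsilon^2-Q^2=O(\varepsilon)$ in $H^5\cap L^1$, and $u_\varepsilon^2$ is bounded in $W^{1,1}$. Hence
$$
|\varsigma|+\|(1+M)(U-\Lambda)\|_{H^4}+\sup\,(1+m)|\hat U-\hat\Lambda|\lesssim\varepsilon .\tag{9}
$$
This proves (b).

### 4.4. The two slow modes

Let $\mathcal LR=AR-Que_1$ for $R=(u,v)$. Put $S=\partial_s\Lambda_s$ and
$$
Z=\big(Z_1,\,-Z_1/d-\partial_x^{-1}Q_y/d^2\big),\qquad Z_1=\tfrac12(1+d^{-2})\,yQ_x .
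$$
Since $L(yQ_x)=2\partial_x^{-1}Q_y$, we have
$$
\mathcal LS=-\Lambda,\qquad \mathcal LZ=\partial_x^{-1}\Lambda_y .\tag{10}
$$
The mode $S$ changes the amplitude and is even in both variables. The mode $Z$ changes the transverse velocity and is odd in both. By the formula for $\hat Q$, both $A\hat S$ and $A\hat Z$ are bounded and exponentially decreasing.

The momentum $P(s)=\frac12\|\Lambda_s\|^2$ is proportional to $(1+d^{-2})\sqrt\kappa$. Thus $P'$ has the sign of $(d^2-1)^2+4-4cd$, which is positive because $c<0$. We also have
$$
\langle\mathcal LR,R\rangle=\langle Lu,u\rangle+d\|v+u/d\|^2 .
$$
So $\mathcal L$ has one negative eigenvalue, its kernel is spanned by $\Lambda_x,\Lambda_y$, and its essential spectrum is positive. As $\langle\mathcal LS,S\rangle=-P'<0$, the standard argument of Ref. [11] gives
$$
\langle\mathcal LR,R\rangle\ge c_0\|R\|_X^2-C\langle\Lambda,R\rangle^2\qquad\text{for }R\perp\Lambda_x,\Lambda_y .\tag{11}
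$$

Differentiating (8) at the root gives
$$
2\langle B\Lambda_x,S_x\rangle=\mu\langle\Lambda,S\rangle,\qquad \mu=\|Q_x\|^2f'(d)/P'(s).\tag{12}
$$
Thus $\mu>0$ at $d_2$ and $\mu<0$ at $d_1$.

For the transverse mode, integration by parts gives
$$
\langle Q_y,yQ_{xx}\rangle=\tfrac12\|Q_x\|^2,\qquad
\langle MQ_y,yQ_{xx}\rangle=\tfrac12\|Q_{xx}\|^2+\tfrac32\|Q_y\|^2 .
$$
Using $f(d)=\alpha$, we find
$$
\langle B\Lambda_y,Z_x\rangle=\Big(\frac\gamma2(1+d^{-2})+\frac\Gamma{d^3}\Big)\|Q_y\|^2>0 .\tag{13}
$$
This sign means that transverse drift is damped, in contrast with the freely decaying lumps of Ref. [6].

## 5. Stability and instability of the pulses

### 5.1. Estimates at a fixed frequency

The following fact is proved in the Appendix.

**Lemma 2.** *If $\omega\in\mathbb R\setminus\{0\}$, $R\in L^2$, $\mathcal D(R)<\infty$ and $i\omega R=\partial_x\mathcal LR$, then $R=0$.*

We introduce two more norms, with $\langle z\rangle^2=1+|z|^2$:
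$$
\|R\|_*^2=\mathcal D(R)^2+\|\langle z\rangle^{-2}u\|^2,\qquad
\mathcal N(R)=\int\frac{|A\hat R|}{1+m}\,dk\,dq .
$$
The norm $\mathcal N$ controls $\|\hat u\|_{L^1}$, hence $\|u\|_\infty$. It also controls the pairings of $R$ with $\Lambda$, $\Lambda_x$ and $\Lambda_y$.

Define
$$
\mathcal AR=\partial_x\mathcal LR+a(R)\Lambda_x+b(R)\Lambda_y ,
$$
where $a,b$ are chosen to make $\mathcal AR\perp\Lambda_x,\Lambda_y$. These two functionals are bounded both by $\|R\|_*$ and by $\mathcal N(R)$.

The leading term in the energy balance will be the quadratic form
$$
J(R)=-\langle\partial_x\mathcal LR,BR_x\rangle+a(R)\langle B\Lambda_x,R_x\rangle+b(R)\langle B\Lambda_y,R_x\rangle+K'(R)\mathcal AR .
$$
We extend it to complex $R$ as a Hermitian form. By (3) and (5),
$$
|J(R)|\lesssim\|R\|_*^2,\qquad
|J(R)-J_0(R)|\lesssim\mathcal D(R)\big(\mathcal N(R)+\|u_x\|_\infty\big).\tag{14}
$$
By (10), we have $a(Z)=0$, $b(Z)=-1$ and $\mathcal AZ=0$. Hence (13) gives
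$$
J(Z)=-2\langle B\Lambda_y,Z_x\rangle<0 .\tag{15}
$$

**Lemma 3.** *Let $\omega\in\mathbb R$ and $\mathcal D(R)+\mathcal N(R)<\infty$, and suppose that*
$$
i\omega R=\mathcal AR+\varsigma R_x+\partial_xF .
$$
*Put $\mathcal F=\|F\|_w+|\langle\Lambda_x,R\rangle|+|\langle\Lambda_y,R\rangle|$. For small $|\varsigma|$, uniformly in $\omega$,*
$$
\mathcal N(R)\lesssim\|R\|_*+\mathcal F,\tag{16}
$$
$$
J(R)\le-c_0\|R\|_*^2+C|\langle\Lambda,R\rangle|^2+C\mathcal F^2 .\tag{17}
$$
*For each $\eta>0$, if $|\varsigma|$ is small depending on $\eta$, then also*
$$
|2\langle B\Lambda_x,R_x\rangle-\mu\langle\Lambda,R\rangle|\le\eta\|R\|_*+C_\eta\mathcal F .\tag{18}
$$

*Proof.* **Step 1: the resonant set.** The equation is
$$
(\omega/k-\varsigma-A)\hat R=\hat G,\qquad G=F-Que_1+a\Lambda+b\,\partial_x^{-1}\Lambda_y .
$$
For $0<\delta\le\frac12$, let $\Omega_\delta(\omega)$ be the set where $|k|>1/\delta$, or where
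$$
|\omega/k-\varsigma-\lambda_\pm|<\delta(\lambda_\pm+\varsigma)
$$
for one of the signs. With $q=kl$,
$$
\frac{dk\,dq}{k^2(1+m)^2}=\frac{dk\,dl}{|k|(1+k^2+l^2)^2}.
$$
For fixed $l$, the function $\log(|k|(\lambda_\pm+\varsigma))$ increases at least as fast as $\log|k|$. So $\Omega_\delta(\omega)$ has size $O(\delta)$ in this measure, uniformly in $\omega$. By Cauchy–Schwarz, it contributes $O(\delta^{1/2})\mathcal D(R)$ to $\mathcal N(R)$.

Outside $\Omega_\delta(\omega)$ we have $|A\hat R|\lesssim|\hat G|/\delta$. Moreover, $(1+m)^{-1}$ is integrable on $|k|\le1/\delta$. Therefore
$$
\mathcal N(R)\lesssim\delta^{1/2}\mathcal D(R)+C_\delta\|G\|_w .\tag{19}
$$
This proves (16). The derivation of (19) did not assume that $\mathcal N(R)$ is finite.

**Step 2: compactness.** Consider a sequence with $\|R_n\|_*=1$, $\mathcal F_n\to0$ and $\varsigma_n\to0$. By (16) and (3), $u_n$ is bounded in $L^\infty$ and in $H^1_{\rm loc}$. Along a subsequence, $Qu_n$ converges in $L^2$, $G_n$ converges in $\|\cdot\|_w$, and $\omega_n\to\omega\in[-\infty,\infty]$.

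The matrices $A(\omega_n/k-\varsigma_n-A)^{-1}$ converge almost everywhere, and are $O(1/\delta)$ outside $\Omega_\delta(\omega_n)$. Step 1 and dominated convergence show that $R_n$ is Cauchy for $\mathcal N$. Its limit $R$ is also its weak limit for $\|\cdot\|_*$, and $R\perp\Lambda_x,\Lambda_y$.

**Step 3: the limit.** If $|\omega|=\infty$, the matrices tend to zero, and $R=0$.

If $0<|\omega|<\infty$, then $i\omega R=\mathcal AR\in L^2$. Lemma 2 applies to $R-(a\Lambda_x+b\Lambda_y)/(i\omega)$, and orthogonality gives $R=0$.

If $\omega=0$, then (10) gives $\mathcal L(R-aS+bZ)=0$. The Liu–Wei theorem and orthogonality give $R=aS-bZ$.

In every case, $R\in\operatorname{span}\{S,Z\}$.

**Step 4: the inequalities.** If (18) failed, it would fail along a sequence as in Step 2. But its left side vanishes on $S$ by (12), and on $Z$ by parity. This is a contradiction.

If (17) failed, we would obtain such a sequence with $\langle\Lambda,R_n\rangle\to0$ and $\liminf J(R_n)\ge0$. Its limit $R$ is then a multiple of $Z$.

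The differences $R_n-R$ are bounded for $\mathcal D$ and tend to zero for $\mathcal N$. Splitting $\int|k||\hat u_n-\hat u|$ at large $|k|$ shows that $\|\partial_x(u_n-u)\|_\infty\to0$. Lemma 1, (14) and weak convergence now give
$$
J(R_n)\le J(R)-c_0\mathcal D(R_n-R)^2+o(1).
$$
By (15), $R=0$ and $\mathcal D(R_n)\to0$. This contradicts $\|R_n\|_*=1$. ∎

### 5.2. The modulated equation

Near the translates of $U$, the implicit function theorem gives a $C^1$ path $z_0(t)$ such that
$$
R=(u,v)=W(t,\cdot+z_0(t))-U,\qquad R\perp\Lambda_x,\Lambda_y .
$$
Put $(\tilde a,\tilde b)=\dot z_0-(s+\varsigma,0)$ and $g=u_\varepsilon-Q$. Then
$$
R_t=\partial_x\big(\mathcal LR+\varsigma R-(gu+\tfrac12u^2)e_1+\varepsilon BR_x\big)+(\tilde a\partial_x+\tilde b\partial_y)(U+R).\tag{20}
$$

Assume that $\|R\|_X\le\vartheta$ on $[0,T]$, with $\vartheta$ small. Define
$$
E=\sup_{[0,T]}\|R\|_X^2,\qquad I=\int_0^T\|R\|_*^2\,dt,\qquad \Xi=E+\varepsilon I,\qquad p=\langle U,R\rangle,
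$$
and the Hilbert seminorm
$$
[R]^2=\big\|(|g|+|g_x|)u\big\|^2+|\langle U-\Lambda,R\rangle|^2 .
$$
By (9), $[R]\lesssim\varepsilon\mathcal N(R)$. We shall also use
$$
\|u^2\|\lesssim\|u\|\|\nabla u\|\lesssim\vartheta\mathcal D(R),\qquad
\|uu_x\|\lesssim\vartheta\mathcal D(R),\qquad
\|\partial_x^{-1}R_y\|_w\le\|R\| .
$$

Pair (20) with $\Lambda_x$ and $\Lambda_y$. This gives $|\tilde a|+|\tilde b|\lesssim\|R\|_X$. It also puts (20) in the form $R_t=\mathcal AR+\varsigma R_x+\partial_xF$, with
$$
|\tilde a-a(R)|+|\tilde b-b(R)|+\|F\|_w\lesssim(\varepsilon+\vartheta)\|R\|_*+[R].\tag{21}
$$

We pass to time integrals by a Fourier transform in $t$, as is done for observability estimates [12]. Continue $R$ beyond $T$ by
$$
\exp\big[(t-T)\partial_x(A+\varsigma)+|t-T|\partial_x^2A\big]R(T),
$$
and continue it before $0$ in the same way.

On the whole time axis, the displayed flow has $\int\mathcal D^2dt\lesssim E$. It solves the constant-coefficient equation with $G=\pm\partial_xAR$. By (19) and Plancherel's theorem, the two added pieces contribute only $O(E)$ to the time integrals of $\|R\|_*^2$, $\langle\Lambda,R\rangle^2$, $\varepsilon^{-2}[R]^2$ and $\mathcal F^2$.

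Now apply Lemma 3 to the time transform of the continued function. To justify this, first transform the part with $|k|>\delta$, which belongs to $L^2(\mathbb R;X)$. Then let $\delta\to0$, using (19) and dominated convergence. Plancherel's theorem is needed only for Hilbert seminorms and for $J$, not for $\mathcal N$.

From (16) and (21), after absorbing small terms,
$$
\int_0^T[R]^2dt\lesssim\varepsilon^2(I+E),\qquad
\int_0^T\|F\|_w^2dt\lesssim(\varepsilon+\vartheta)^2I+\varepsilon^2E .\tag{22}
$$
From (17),
$$
\int_0^TJ(R)\,dt\le-c_0I+C\int_0^Tp^2dt+CE .\tag{23}
$$
Put $r=\mu p-2\langle BU_x,R_x\rangle$. From (18),
$$
\varepsilon\int_0^Tr^2dt\le\varrho\,\Xi,\qquad \varrho=C\eta^2+C_\eta(\varepsilon+\vartheta^2).\tag{24}
$$
Thus $\varrho$ can be made as small as we wish, independently of $T$.

### 5.3. Energy and momentum

Let $H(W)=\frac12\langle A_{s+\varsigma}W,W\rangle-\frac16\int u^3$. The profile equation says that $H'(U)=-\varepsilon BU_x$. Set
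$$
\mathcal E=H(U+R)-H(U)+\varepsilon\langle BU_x,R\rangle+\varepsilon K(R).
$$
By (9) and (11),
$$
c_0\|R\|_X^2-Cp^2\le\mathcal E\le C\|R\|_X^2 .
$$

The identities below are justified by a Fourier cutoff, since $\partial_xAW$, $BW_x$, $u^2$ and $uu_x$ are square integrable in space and time. We use the translation invariance of $H$ and the relations $\langle BU_x,U_x\rangle=\langle BU_x,U_y\rangle=0$. They give
$$
\dot{\mathcal E}/\varepsilon=-\big\langle\partial_x\big(\mathcal LR+\varsigma R-(gu+\tfrac12u^2)e_1\big),BR_x\big\rangle
+\tilde a\langle BU_x,R_x\rangle+\tilde b\langle BU_y,R_x\rangle+K'(R)R_t .
$$
By (5), (9) and (21), the right side equals
$$
J(R)+O\big((\varepsilon+\vartheta)\|R\|_*^2+[R]\,\|R\|_*\big).
$$
Integrate, and use (22) and (23). For small $\varepsilon$ and $\vartheta$, we obtain
$$
\Xi\lesssim\|R(0)\|_X^2+\sup_{[0,T]}p^2+\varepsilon\int_0^Tp^2dt .\tag{25}
$$

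Next, pair (20) with $U$ and use the $x$-derivative of the profile equation. The result is
$$
\dot p=-\varepsilon\mu p+\varepsilon r-N,\qquad
N=\langle u_\varepsilon u,u_x\rangle+\tilde a\langle U_x,R\rangle+\tilde b\langle U_y,R\rangle .\tag{26}
$$
We have $|N|\lesssim\|R\|_*^2+[R]^2$. Pairing (20) with $R$ also gives
$$
N=\tfrac{d}{dt}\tfrac12\|R\|^2+\varepsilon\langle BR_x,R_x\rangle .
$$
Consequently,
$$
\int_0^T|N|\,dt\lesssim\Xi/\varepsilon,\qquad \sup_{t\le T}\Big|\int_0^tN\,dt'\Big|\lesssim\Xi .\tag{27}
$$

### 5.4. The larger pulse

Here $\mu>0$. Let $n(t)=\int_0^te^{-\varepsilon\mu(t-t')}N(t')\,dt'$. Integration by parts and (27) give
$$
\sup|n|\lesssim\Xi,\qquad \varepsilon\int_0^T|n|\,dt\lesssim\Xi/\varepsilon .
$$
Solving (26) and using Young's inequality and (24), we find
$$
\sup p^2+\varepsilon\int_0^Tp^2dt\lesssim\|R(0)\|_X^2+\varrho\,\Xi+\Xi^2/\varepsilon .
$$
With (25), and $\varrho$ small, this yields
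$$
\Xi\le C\|R(0)\|_X^2+C\,\Xi^2/\varepsilon .
$$
The quantity $\Xi$ is continuous in $T$ and equals $\|R(0)\|_X^2$ at $T=0$. If $\|R(0)\|_X\lesssim\theta\sqrt\varepsilon$ with $\theta$ small, it follows that $\Xi\le2C\|R(0)\|_X^2$ for every $T$. The solution is therefore global and stays close to the translates of $U$.

Finally, in the frame of Eq. (6), the difference between $W$ and the moving pulse solves (6), with $G$ a translate of
$$
-(u_\varepsilon u+\tfrac12u^2)e_1+\tilde aU+\tilde b\,\partial_x^{-1}U_y .
$$
The $L^2$ norm of this expression is $O(\|R\|_*+[R])$, which is square integrable on $(0,\infty)$. By section 3, $\|R(t)\|_X\to0$. Then $\tilde a,\tilde b\to0$ as well. This proves (c).

### 5.5. The smaller pulse

Here $\mu<0$. Suppose a solution stays within distance $\theta\varepsilon$ of the translates of $U$. Then it is global, and $|p|\lesssim\theta\varepsilon$.

Multiply (26) by $p$ and integrate from $t$ to $T$. By (24) and (27),
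$$
p(t)^2+\varepsilon|\mu|\int_t^Tp^2dt'\le p(T)^2+C(\varrho+\theta)\,\Xi .\tag{28}
$$
For small $\varrho+\theta$, this and (25) give $\Xi\lesssim\|R(0)\|_X^2+p(T)^2$. So $\Xi$ is bounded, and (28) shows that $p\in L^2(0,\infty)$.

Choose $T_n\to\infty$ with $p(T_n)\to0$. Then (28) implies
$$
p(0)^2\lesssim(\varrho+\theta)\|R(0)\|_X^2 .
$$
For the data $U+\delta S$, however, $R(0)=\delta S$ and $p(0)=\delta(P'+O(\varepsilon))$. This is a contradiction for every small $\delta\ne0$, and (d) follows. ∎

## 6. Conclusion

For weak gain and loss, a stable background and the larger root of the momentum balance suffice to produce an asymptotically stable 2D pulse. The proof controls the amplitude, the transverse drift and all the radiation.

The exact constants also sharpen the predictions of Ref. [4]. Its example has $c=-1$, $\alpha/\gamma=4$ and $\Gamma/\gamma=11$, for which the window is $3.85<\alpha/\gamma<4.20$. The balance equation is
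$$
11d^3-31d^2-11d+55=0 .
$$
Its largest root gives velocity $1.321$ and amplitude $7.12$. The simulations in Ref. [4] gave $1.32$–$1.33$ and $7.11$–$7.16$, whereas the rounded coefficient used there gave $1.35$ and $7.38$. The weak-dissipation threshold $c_{\rm cr}\approx-0.19$ also allows a wider range of $c$ than the value $-0.8$ found there numerically.

The number $\varepsilon_0$ comes from compactness and is not explicit, so the theorem does not certify any prescribed finite dissipation. The endpoints $\alpha=\alpha_\pm$ and data far from the pulses are not covered.

## Appendix. Absence of embedded eigenvalues

We prove Lemma 2, using notation local to this Appendix. We show first that an eigenfunction decays faster than every exponential in $y$, and then that it vanishes.

The strategy comes from Froese and Herbst, and the tangential-derivative criterion from Herbst and Skibsted [13]. Their theorems concern elliptic operators and do not apply here, because our characteristic curve has an unbounded branch. We remove this difficulty by using thin elliptical weights.

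### A.1. Reduction to one equation

By complex conjugation we may assume $\omega>0$. Put $D=-i\nabla$ and $\varphi=(u+dv)/\omega$. Then $v=D_x\varphi$, $u=(\omega-dD_x)\varphi$, and
$$
\Theta(D)\varphi=D_x^2(Qu),\qquad
\Theta=(\omega-dk)(q^2+k^4+sk^2-\omega k)+k^3 .\tag{29}
$$
Write $\Theta=(\omega-dk)(q^2+a(k))$, where
$$
a(k)=k^4+sk^2-\omega k+\frac{k^3}{\omega-dk}.
$$
At the pole $k_0=\omega/d$ of $a$, the polynomial $\Theta$ does not vanish.

For $k>0$, $k\ne k_0$,
$$
(a/k^2)'=2k+\frac\omega{k^2}+\frac\omega{(\omega-dk)^2}>0 .
$$
For $k\le0$, direct differentiation gives $a'\le4k^3+2\kappa k-\omega<0$. Thus
$$
a'(k)\ne0\quad\text{whenever $k$ is real and }a(k)\ge0 .\tag{30}
$$
In particular, $\nabla\Theta\ne0$ on the real zero set of $\Theta$. The set $\{a>0\}$ consists of three intervals, each mapped monotonically onto $(0,\infty)$ by $a$.

### A.2. Polynomial decay

Let $n=1+k^4+q^2$ and $b=\Theta/n$. All derivatives of $b$ of positive order are bounded. Also, $|b|+|\nabla b|$ is bounded away from zero. This follows from (30) on compact sets, from $|b|\to\infty$ as $|k|\to\infty$, and from $\partial_kb\to-d$ as $|q|\to\infty$ with $k$ bounded.

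We claim that, for every integer $N\ge0$,
$$
F\in L^2_{\rm loc},\quad bF\in H^{N+1}\quad\Longrightarrow\quad F\in H^N .
$$
This is Agmon's division argument [14]. Near the zero set, use $t=b$ as a coordinate in charts of uniform size. The trace of $G=bF$ at $t=0$ vanishes, because $G/t\in L^2_{\rm loc}$. Hence $F(t)=\int_0^1G_t(t't)\,dt'$, and Minkowski's inequality gives the bound. Away from the zero set the bound is immediate.

Suppose that $\langle z\rangle^N\partial_x^ju\in L^2$ for $j\le2$. This holds for $N=0$ by (3). Since $Q$ and its derivatives are $O(\langle z\rangle^{-2})$, Eq. (29) gives $b\,n\hat\varphi\in H^{N+2}$. Hence $n\hat\varphi\in H^{N+1}$, and our supposition holds with $N+1$ in place of $N$.

By induction, every $(\partial^\beta\Theta)(D)\varphi$ belongs to all polynomially weighted $L^2$ spaces.

### A.3. Two symbol inequalities

Fix any $\tau_0>0$. For a small $\sigma_0\in(0,1]$, use the coordinates $(\sigma_0x,\tau_0y)$. In these coordinates the symbol is $\tilde\Theta(\xi)=\Theta(\sigma_0\xi_1,\tau_0\xi_2)$. Put
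$$
\Theta_*^2=\sum_{|\beta|\ge1}|\partial^\beta\tilde\Theta|^2 .
$$
Let $\zeta=\xi+i\lambda\nu$, where $\xi\in\mathbb R^2$, $|\nu|=1$ and $0<\lambda\le1$. Then $\Theta_*(\zeta)$ is comparable to $n(\sigma_0\xi_1,\tau_0\xi_2)$. We claim that, at $\zeta$,
$$
|\nu\cdot\nabla\tilde\Theta|\le\lambda^{-1}|\tilde\Theta|+C\lambda\Theta_*,\qquad
\Theta_*\le C\big(\lambda^{-1}|\tilde\Theta|+|\nu^\perp\cdot\nabla\tilde\Theta|\big).\tag{31}
$$
The first inequality follows by expanding $\tilde\Theta(\bar\zeta)=\overline{\tilde\Theta(\zeta)}$ about $\zeta$.

Suppose the second fails along a sequence. Then $k$ is bounded, since otherwise $|\tilde\Theta|/\Theta_*\to\infty$.

If $\lambda\to0$, the first inequality forces $|\nabla\tilde\Theta|/\Theta_*\to0$. This is excluded by (30) when $q$ is bounded, and by $\partial_k\Theta\sim-dq^2$ when $q\to\infty$.

If $\lambda$ stays away from zero and $q\to\infty$, then $k\to k_0$, so $\nu_1\to0$. The tangential derivative is then comparable to $q^2$, which is again a contradiction.

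It remains to exclude a finite point where $\tilde\Theta=\nu^\perp\cdot\nabla\tilde\Theta=0$. Put $\sigma=\operatorname{Im}k$ and $\tau=\operatorname{Im}q$. At such a point, $(\sigma,\tau)\ne0$, $|\sigma|\le\sigma_0$, $|\tau|\le\tau_0$, and
$$
q^2+a(k)=0,\qquad \sigma_0^2\,\tau\,a'(k)=2\tau_0^2\,\sigma q .\tag{32}
$$
Since $\operatorname{Re}a(k)\le\tau_0^2$, the number $k$ lies in a bounded set depending only on $\tau_0$. There are four cases.

1. **$\tau=0$.** Then $q=0$, so $k$ is a nonreal zero of $a$. There are finitely many of these, and small $\sigma_0$ excludes them.

2. **$\sigma=0$.** Then $a'(k)=0$ and $a(k)=\tau^2>0$, contrary to (30).

3. **$\sigma\tau\ne0$ and $|q|>q_1$,** with $q_1$ large depending on $\tau_0$. Then $k$ is near the pole. There the curve is a holomorphic graph
$$
k(q)=k_0+C_1q^{-2}+O(q^{-4}),\qquad C_1\ne0,
$$
which is real for real $q$. By (32), $k'(q)=-\sigma_0^2\tau/(\tau_0^2\sigma)$ is real, with sign opposite to that of $\sigma/\tau$. But integrating $k'$ from $\operatorname{Re}q$ to $q$ gives $\sigma=\tau k'(q)(1+O(\tau_0/q_1))$. This is a contradiction.

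4. **$\sigma\tau\ne0$ and $|q|\le q_1$.** Then $k$ stays away from the pole, so $|\operatorname{Im}a'(k)|\le C|\sigma|$ with $C$ independent of small $\sigma_0$. But (32) gives $\operatorname{Im}a'(k)=2\tau_0^2\sigma/\sigma_0^2$. This is impossible for small $\sigma_0$.

This proves (31). Now let $0\le\theta\le1$ and $\theta\lambda^2\le\delta$, with $\delta$ small and fixed. Then (31) implies
$$
|\nu^\perp\cdot\nabla\tilde\Theta|^2-\theta|\nu\cdot\nabla\tilde\Theta|^2+3\lambda^{-2}|\tilde\Theta|^2\ge c_0\Theta_*^2 .\tag{33}
$$

### A.4. Exponential decay

In the new coordinates, let $r=|z|$ and $\nu=z/r$. For a large parameter $r_1$, define $\Phi(r)$ by $\Phi(0)=0$ and
$$
\Phi'(r)=\lambda(r)=\delta\int_{e^{-1/\delta}}^1\frac{dt}{t+r/r_1}.
$$
Then
$$
0<\lambda\le1,\qquad 0\le-r\lambda'\le\min(\lambda,\delta),\qquad r^j|\lambda^{(j)}|\le j!\,\lambda .
$$
In particular, $r\lambda$ is nondecreasing. For fixed $r_1$, the weight $e^\Phi$ grows polynomially. As $r_1\to\infty$, we have $\lambda\uparrow1$.

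The Hessian of $\Phi$ is
$$
\frac\lambda r\big(\nu^\perp\otimes\nu^\perp-\theta\,\nu\otimes\nu\big),\qquad \theta=-r\lambda'/\lambda,
$$
and this $\theta$ is admissible in (33). For a test function $\psi$ supported in $r>1$, put
$$
|\psi|_*^2=\sum_{|\beta|\ge1}|(\partial^\beta\tilde\Theta)(D)\psi|^2,\qquad
T_\psi=|\nu^\perp\cdot(\nabla\tilde\Theta)(D)\psi|^2-\theta|\nu\cdot(\nabla\tilde\Theta)(D)\psi|^2,
$$
and let $w=e^{2\Phi}\lambda/r$.

We use the commutation argument of Trèves [15]. The components of $Y=e^\Phi De^{-\Phi}$ commute with each other, and $[Y_j,Y_l^*]=-2\Phi_{jl}$. Reorder the nonnegative operator $\tilde\Theta(Y)\tilde\Theta(Y^*)$ so that each $Y$ stands on the right. The result is
$$
\tilde\Theta(Y^*)\tilde\Theta(Y)-2\sum_{j,l}(\partial_l\tilde\Theta)(Y^*)\,\Phi_{jl}\,(\partial_j\tilde\Theta)(Y)
+\sum(\partial^{\beta'}\tilde\Theta)(Y^*)\,c_{\beta\beta'}\,(\partial^\beta\tilde\Theta)(Y).
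$$
In the last sum, $|\beta|,|\beta'|\ge1$ and $|\beta|+|\beta'|\ge3$. Each term of $c_{\beta\beta'}$ contains a derivative of $\Phi$ of order at least three, or at least two second derivatives. Thus $c_{\beta\beta'}=O(\lambda/r^2)$. Applying this to $e^\Phi\psi$ gives
$$
\int e^{2\Phi}|\tilde\Theta(D)\psi|^2\ge2\int wT_\psi-C\int\frac wr|\psi|_*^2 .\tag{34}
$$

Next, suppose that $\lambda r$ is large on the support of $\psi$. Take a partition $\sum\chi_j^2=1$ subordinate to discs of the slowly varying radius $\ell=(\lambda r)^{1/4}/\lambda$, with bounded overlap and $|\partial^\beta\chi_j|\lesssim\ell^{-|\beta|}$.

Freeze $\lambda,\nu,\theta$ at the center of a disc. Plancherel's theorem turns (33) into an integral inequality for $\chi_j\psi$ with weight $e^{2\lambda\nu\cdot z}$. The errors are as follows.

- On the disc, $\Phi$ differs from its affine approximation by $O((\lambda r)^{-1/2})$.
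- The quantities $\log\lambda$, $\log r$, $\nu$ and $\theta$ vary by $O((\lambda r)^{-3/4})$.
- Commutators with $\chi_j$ are $O((\lambda r)^{-1/4})|\psi|_*$, even after division by $\lambda$.

Summing over the discs gives
$$
\int w\big(T_\psi+4\lambda^{-2}|\tilde\Theta(D)\psi|^2\big)\ge\frac{c_0}2\int w|\psi|_*^2 .
$$
Combine this with (34), noting that $w\lambda^{-2}=e^{2\Phi}/(\lambda r)$. We obtain
$$
\int e^{2\Phi}\frac\lambda r|\psi|_*^2\le C\int e^{2\Phi}|\tilde\Theta(D)\psi|^2\tag{35}
$$
for $\psi$ supported in $r\ge r_2$. Here $r_2$ is a large constant, and $C$ is independent of all sufficiently large $r_1$.

By section A.2 and approximation, (35) applies to $\varphi$ cut off to $r\ge r_2$. The polynomials $\partial_k^j\Theta$, $2\le j\le5$, span the polynomials in $k$ of degree at most three. Hence (29) gives the pointwise bound
$$
|\tilde\Theta(D)\varphi|\lesssim r^{-2}|\varphi|_* .
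$$
Since $\lambda/r\ge r^{-2}$, this term is absorbed in (35) when $r_2$ is large. The cutoff terms are bounded independently of $r_1$.

Letting $r_1\to\infty$, we find $\int_{r>1}e^{2r}r^{-1}|\varphi|_*^2<\infty$. As $\tau_0$ was arbitrary, $e^{\tau y}\varphi$ and $e^{\tau y}u$ belong to $L^2$ for every $\tau>0$.

### A.5. Vanishing

Return to the original coordinates, and put $h=e^{\tau y}u$. Equation (29) gives
$$
\hat h=m_\tau\widehat{Qh},\qquad m_\tau=\frac{k^2}{(q+i\tau)^2+a(k)} .
$$
We estimate $m_\tau$ in $L^{7/4}$ for $\tau\ge1$.

The set $\{a\le0\}$ is bounded in $k$. It contributes $O(\tau^{-5/2})$ to $\int|m_\tau|^{7/4}$.

Where $a=\beta^2>0$, factorization of the denominator gives
$$
\int|(q+i\tau)^2+\beta^2|^{-7/4}dq\lesssim(\tau+\beta)^{-7/4}|\tau-\beta|^{-3/4}.
$$
On each of the three intervals of section A.1, we have $|k|^{7/2}|dk/d\beta|\lesssim(1+\beta)^{5/4}$. This follows from (30), the simple pole at $k_0$, and $a\sim k^4$ at infinity. Hence
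$$
\|m_\tau\|_{7/4}^{7/4}\lesssim\tau^{-5/2}+\int_0^\infty\frac{(1+\beta)^{5/4}\,d\beta}{(\tau+\beta)^{7/4}|\tau-\beta|^{3/4}}\lesssim\tau^{-1/4}.
$$
The Hausdorff–Young and Hölder inequalities now give
$$
\|h\|_{14/3}\lesssim\|m_\tau\|_{7/4}\|Qh\|_{14/11}\lesssim\tau^{-1/7}\|Q\|_{7/4}\|h\|_{14/3}.
$$
The middle expression is finite because $h\in L^2$ and $Q\in L^{7/2}$. For large $\tau$ it follows that $h=0$. Thus $u=0$, and $(\omega-dk)\hat v=0$ gives $v=0$. ∎
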